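\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb R}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Admissible speeds for diffusion-convection reaction equations\\ with arbitrary changes of sign}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study monotone wavefronts of a scalar diffusion-convection reaction equation in which both the diffusivity and the reaction may change sign. If these two terms are merely continuous, we prove that the admissible speeds form an interval, whose endpoints are given by min-max formulas. If they have finitely many zeros, we characterize when the speed is unique for every flux and we count the parameters on which the profiles depend. For a bistable reaction and a positive-negative diffusivity we remove the growth assumptions from a theorem of Berti, Corli and Malaguti. The interval of speeds need not be closed, even for polynomial coefficients. Integral conditions of Keller-Osserman and Osgood type govern its endpoints, its length and the occurrence of plateaus.
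\end{abstract}

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{e:E}
\rho_t+f(\rho)_x=\left(D(\rho)\rho_x\right)_x+g(\rho),\qquad t\ge0,\ x\in\R,
\end{equation}
for a density $\rho\in[0,1]$. Negative values of $D$ are allowed; in population models they describe aggregation \cite{BCM4,MMMM}. A \emph{wavefront} is a solution $\rho=\phi(x-ct)$ whose profile is non-increasing and satisfies
\begin{equation}\label{e:ODE}
\left(D(\phi)\phi'\right)'+\left(c-h(\phi)\right)\phi'+g(\phi)=0,\qquad \phi(-\infty)=1,\quad\phi(\infty)=0.
\end{equation}
Here $h=\dot f$, and a dot denotes differentiation with respect to the state variable $u\in[0,1]$. We write $q:=Dg$ and call $\J$ the set of \emph{admissible} speeds, those for which a wavefront exists. We always assume
\begin{itemize}
\item[(C)] $f\in C^1[0,1]$, $D,g\in C^0[0,1]$ and $g(0)=g(1)=0$.
\end{itemize}
Some results require one of the following conditions, the second being a special case of the first.
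\begin{itemize}
\item[(F)] $D$ is Lipschitz continuous, $D$ and $g$ have finitely many zeros, and $D$ changes sign at each of its zeros in $(0,1)$.
\item[(B)] $D$ is Lipschitz continuous and, for some $\alpha,\gamma\in(0,1)$, we have $(\alpha-u)D(u)>0$ in $(0,1)\setminus\{\alpha\}$ and $(u-\gamma)g(u)>0$ in $(0,1)\setminus\{\gamma\}$.
\end{itemize}

For $D=1$, $f=0$ and a bistable $g$ the speed is unique \cite{FM}. The theory for $D\ge0$, including the connectedness of $\J$, is developed in \cite{GK}; see \cite{DJKZ} for bistable equations with discontinuous coefficients. Sign-changing diffusivities were considered in \cite{BCM2,CMP} for monostable reactions, and in \cite{KR,MMMM} for bistable reactions without convection.

Our starting point is the main theorem of Berti, Corli and Malaguti \cite[Theorem 2.1]{BCM3}, which assumes (B) and $D\in C^1$. It states that $\J$ has at most one element if $\alpha>\gamma$, and is empty or a bounded interval if $\alpha\le\gamma$. The closedness of this interval and, for $\alpha<\gamma$, the existence of profiles with plateaus are obtained under the assumption
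\begin{equation}\label{e:old}
|g(u)|\ge L|u-\gamma|^\nu\quad\text{near }\gamma,\qquad L>0,\ \nu\in(0,1).
\end{equation}
For $\alpha<\gamma$, plateaus are excluded there if $g$ is Lipschitz continuous at $\gamma$. Without \eqref{e:old}, hence for every smooth $g$, the theorem does not decide whether $\J$ is closed, nor whether it can have interior points when $\alpha=\gamma$. The later paper \cite{BCM4} treats a diffusivity with two changes of sign and finds wavefronts for the speeds strictly between two thresholds. Discontinuous profiles, which we do not consider, are studied in \cite{BCM5}.

We prove three theorems. Theorem \ref{t:interval} shows that $\J$ is an interval under (C) alone, so that the zero sets of $D$ and $g$ are arbitrary. Theorem \ref{t:structure} describes, under (F), the uniqueness and the multiplicity of speeds and profiles. Theorem \ref{t:bistable} answers the questions above under (B). If $\alpha<\gamma$, it replaces \eqref{e:old} by a necessary and sufficient condition. If $\alpha=\gamma$, it shows that the speed is unique for Lipschitz reactions, and identifies the optimal bound on the length of $\J$ in general.

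As in the papers quoted, we pass to a singular first-order equation. Its solutions give wavefronts only if the profile crosses every interior level in finite time, and most of our work concerns this requirement.

Section \ref{s:main} contains the statements. The reduction is carried out in Section \ref{s:red} and the first-order equation is analyzed in Section \ref{s:first}. The main results are proved in Section \ref{s:proofs}, and Section \ref{s:ex} collects some examples.

\section{Main results}\label{s:main}

\begin{definition}
A \emph{profile} with speed $c$ is a non-increasing, locally absolutely continuous function $\phi:\R\to[0,1]$ that satisfies \eqref{e:ODE}, the equation being understood in distributions. A \emph{plateau} is a nondegenerate interval where $\phi$ equals a constant in $(0,1)$.
\end{definition}

This is the notion of \cite{BCM3}, with $\phi'$ read as the distributional derivative.

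Let $\cP$ be the set of measurable functions $p:(0,1)\to(0,\infty)$ such that $1/p\in L^1_{\rm loc}(0,1)$ and $Dp$ agrees a.e.\ with a function $w\in C^0[0,1]$ that is locally absolutely continuous in $(0,1)$ and vanishes at $0$ and $1$. We set
\[
S[p]:=h+\dot w+\frac gp,\qquad
c_-:=\inf_{p\in\cP}\operatorname*{ess\,sup}_{(0,1)}S[p],\qquad
c_+:=\sup_{p\in\cP}\operatorname*{ess\,inf}_{(0,1)}S[p].
\]

\begin{theorem}\label{t:interval}
Assume {\rm(C)}. A speed $c$ is admissible if and only if there are $p_0,p_1\in\cP$ with $S[p_0]\le c\le S[p_1]$ a.e. Consequently $\J$ is an interval, possibly empty or a single point, and
\[
(c_-,c_+)\subseteq\J\subseteq[c_-,c_+].
\]
If $g$ takes both signs, then $\J$ is bounded.
\end{theorem}

For parabolic equations, formulas of this kind go back to Hadeler and Rothe \cite{HR}; see also \cite{VVV}. Here \eqref{e:E} has no comparison principle, and $p_0,p_1$ need not be ordered.

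Now assume (F). A \emph{phase} is a component of $\{u\in(0,1):D(u)\ne0\}$. An \emph{end} is an endpoint $e$ of a phase, seen from that phase; thus an interior zero of $D$ carries two ends. Near an end we use the variable $x=|u-e|$ and put
\begin{equation}\label{e:local}
\omega=\operatorname{sgn}(u-e),\quad\sigma=\operatorname{sgn}D(u),\quad r(x)=\omega q(u),\quad b(x)=\omega\sigma\,(c-h(u)).
\end{equation}
We also regard $D$ and $g$ as functions of $x$, and a prime on such functions means $d/dx$. The end is a \emph{node} if $r>0$ for small $x>0$, and a \emph{saddle} if $r<0$.

We attach to each node an \emph{index} $\kappa_e\in[0,\infty]$, which does not depend on $f$. If $e\in\{0,1\}$ or $g(e)\ne0$, we put $\kappa_e=\infty$. Otherwise $r=o(x)$. In this case a \emph{test function} is a positive $C^1$ function $\eta$ on some interval $(0,\delta)$, with $\eta=o(x)$ and $|D|/\eta$ integrable at $0$, and
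\begin{equation}\label{e:kappa}
\kappa_e:=\sup\Big(\{0\}\cup\Big\{\liminf_{x\to0^+}\Big(\eta'+\frac r\eta\Big):\ \eta\text{ is a test function}\Big\}\Big).
\end{equation}
Unless $g$ oscillates strongly, the index is computed by an Osgood condition.

\begin{proposition}\label{p:index}
Assume {\rm(F)} and let $e\in(0,1)$ be a node with $g(e)=0$.
\begin{enumerate}[(i)]
\item If $\int_0dx/|g|<\infty$, then $\kappa_e=\infty$.
\item If $\int_0dx/g^*=\infty$, where $g^*(x):=\max_{[0,x]}|g|$, then $\kappa_e=0$.
\item If $\int_0dx/|g|=\infty$ and $r$ is $C^1$ for small $x>0$, then $\kappa_e\le2\sqrt{\limsup_{x\to0^+}r'}$.
\end{enumerate}
In particular $\kappa_e=0$ if $g=O(x)$. If $g$ is monotone near the end, or $q$ is $C^1$ up to the end, then $\kappa_e$ is $\infty$ or $0$ according as $\int_0dx/|g|$ converges or diverges.
\end{proposition}

An end is \emph{free} at the speed $c$ if it is a node and $|c-h(e)|<\kappa_e$. It is \emph{rigid} at $c$ if it is a saddle, or a node with $|c-h(e)|>\kappa_e$. A speed is \emph{regular} if every end is free or rigid. Only finitely many speeds are not regular.

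\begin{theorem}\label{t:structure}
Assume {\rm(C)} and {\rm(F)}.
\begin{enumerate}[(a)]
\item Let $c\in\J$. If some phase has two ends that are rigid at $c$, then $\J=\{c\}$. If every phase has an end that is rigid at $c$, then the profile is unique up to shifts and plateaus.
\item Let $c\in\operatorname{int}\J$ be regular, and suppose that exactly $m$ phases have two free ends. Fix a level in each of them. Up to shifts and plateaus, the profiles with speed $c$ are determined by their slopes at these levels, and the slopes range over a product of $m$ bounded nondegenerate intervals.
\item Suppose $q=O(u(1-u))$. There is a flux $f$ for which $\J$ has more than one element if and only if every phase has a node of positive index.
\end{enumerate}
\end{theorem}

Under (B) with $\alpha>\gamma$, the three ends at $0$ and $\alpha$ are saddles, and part (a) gives back the uniqueness statement of \cite{BCM3}.

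We turn to (B) with $\alpha\le\gamma$. Let $I_1=(0,\alpha)$, $I_2=(\alpha,\gamma)$, $I_3=(\gamma,1)$, and $e_1=e_2=\alpha$, $e_3=1$. Consider the problems
\begin{equation}\label{e:Pi}
\dot w=c-h-\frac qw\quad\text{and}\quad Dw>0\quad\text{in }I_i,\qquad w(e_i)=0.
\end{equation}
There are thresholds $c_1,c_2\in\R$ and $c_3\in(-\infty,\infty]$ such that they are solvable exactly for $c\le c_1$, $c\le c_2$ and $c\ge c_3$, respectively (Lemma \ref{l:threshold}). These are the numbers $c^*_{1.1}$, $c^*_{3.1}$, $c^*_{3.2}$ of \cite{BCM3}. If $\alpha=\gamma$ we omit $I_2$ and put $c_2=\infty$. Set
\[
\K:=\{c\in\R:\ c_3\le c\le\min\{c_1,c_2\}\}.
\]
If $\alpha<\gamma$, $c\in\K$ and $i=2,3$, let $\beta_i(c)\ge0$ be the largest value of $|w(\gamma)|$ among the solutions of \eqref{e:Pi}; it is positive for $c\ne c_i$. We put
\[
\lambda_c:=\frac{\min\{\beta_2(c),\beta_3(c)\}}{D(\gamma)}\le0,\qquad
\Lambda_i:=\limsup_{I_i\ni u\to e_i}\frac{|q(u)|}{|u-e_i|},\qquad G(u):=\int_\gamma^ug .
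\]
The condition that replaces \eqref{e:old} is
\begin{equation}\label{e:KO}
G^{-1/2}\ \text{ is integrable in a two-sided neighborhood of }\gamma.
\end{equation}

\begin{theorem}\label{t:bistable}
Assume {\rm(C)}, {\rm(B)} and $\alpha\le\gamma$. Then $\J\subseteq\K$, and the following holds.
\begin{enumerate}[(a)]
\item Let $\alpha<\gamma$. Up to shifts and plateaus, a profile is determined by $c$ and by its slope $\lambda$ at the level $\gamma$.
\begin{enumerate}[(i)]
\item If \eqref{e:KO} holds, then $\J=\K$ and $\lambda$ ranges over $[\lambda_c,0]$. Plateaus, of any length, are possible exactly for $\lambda=0$.
\item If \eqref{e:KO} fails, then $\J=\{c\in\K:\lambda_c<0\}\supseteq\K\setminus\{c_2,c_3\}$, the slope $\lambda$ ranges over $[\lambda_c,0)$, and there are no plateaus. Moreover, $c_2\notin\J$ if $c_2<h(\alpha)-2\sqrt{\Lambda_2}$, and $c_3\notin\J$ if $c_3>h(1)+2\sqrt{\Lambda_3}$.
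\end{enumerate}
\item Let $\alpha=\gamma$ and let $\kappa$ be the index of the node $\gamma$ of the phase $(0,\gamma)$. Then $c_1\le h(\gamma)$, and each admissible speed has one profile, up to shifts and plateaus at $\gamma$. Let $c\in\K$.
\begin{enumerate}[(i)]
\item If $c<c_1$, then $c\in\J$ when $c>h(\gamma)-\kappa$, and $c\notin\J$ when $c<h(\gamma)-\kappa$.
\item If $c=c_1<h(\gamma)$, then $c\in\J$.
\item Let $c=c_1=h(\gamma)$. Then $c\in\J$ if $1/g$ is integrable near $\gamma$. Also $c\in\J$ if $h(u)-h(\gamma)=O(|u-\gamma|^\nu)$ and $|g(u)|\asymp|u-\gamma|^n$ near $\gamma$, with $0<n<1+\nu\le2$. Instead, $c\notin\J$ if $\dot h(\gamma)$ exists and is not zero, and $g(u)=O((u-\gamma)^2)$ as $u\to\gamma^+$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Let us comment on the case $\alpha=\gamma$. If $1/g$ is integrable near $\gamma$, which is weaker than \eqref{e:old}, then $\J=\K$. If $g$ is Lipschitz continuous at $\gamma$, then $\J\subseteq\{c_1\}$, however long $\K$ is. If $h$ is H\"older continuous, $0<\dot g(\gamma)<\infty$ and $c_3\le c_1$, then $\J=\{c_1\}$.

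The theorem always determines the interior of $\J$. It leaves two borderline speeds without an explicit criterion: $h(\gamma)-\kappa$ when $0<\kappa<\infty$, and $h(\gamma)$ in the cases not listed in (b.iii). There our only necessary and sufficient condition is the integrability of $D/w$ near $\gamma$, for the unique solution $w$ of the first-order problem.

Condition \eqref{e:KO} is the Keller-Osserman type condition familiar from the strong maximum principle \cite{V}. Related integral conditions for waves that reach an equilibrium in finite time are found in \cite{GK}. The next result shows that \eqref{e:KO} and $\kappa$ are optimal for each pair $D,g$ with $q=O(1-u)$.

\begin{corollary}\label{c:sharp}
Assume {\rm(C)}, {\rm(B)} and $q=O(1-u)$. Let $f_0\in C^1[0,1]$ be strictly concave.
\begin{enumerate}[(a)]
\item If $\alpha<\gamma$, then $\J$ is closed for every flux if and only if \eqref{e:KO} holds. If \eqref{e:KO} fails, $f=Hf_0$ and $H$ is large, then $\J$ is the nonempty open interval $(c_3,c_2)$.
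\item If $\alpha=\gamma$, then the length of $\J$ is at most $\kappa$ for every flux. For $f=Hf_0$ it tends to $\kappa$ as $H\to\infty$.
\end{enumerate}
\end{corollary}

\section{Reduction to a first-order problem}\label{s:red}

\begin{proposition}\label{p:red}
Assume {\rm(C)}. Then $c\in\J$ if and only if $S[p]=c$ a.e.\ for some $p\in\cP$. The profile and $p$ are related by $p(u)=-\phi'(\xi)$, where $\phi(\xi)=u$.
\end{proposition}

\begin{proof}
Let $\phi$ be a profile. By \eqref{e:ODE}, $-D(\phi)\phi'$ agrees a.e.\ with a locally absolutely continuous function $W$, and
\begin{equation}\label{e:W}
W'=(c-h(\phi))\phi'+g(\phi).
\end{equation}
At almost every point of $N=\{\phi'=0\}$ we have $W=0$, hence $W'=0$, hence $g(\phi)=0$. In particular $W$ vanishes on every interval where $\phi$ is constant. Therefore $W=w(\phi)$ on $\{0<\phi<1\}$, for some $w\in C^0(0,1)$.

The function $\phi$ maps $N$, and every null set, to a null set. So $p(u)=-\phi'(\phi^{-1}(u))$ is defined and positive a.e., and $w=Dp$ a.e. For $\xi_1<\xi_2$ and a bounded Borel function $F$, the change of variables $u=\phi(\xi)$ gives
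\[
\int_{\phi(\xi_2)}^{\phi(\xi_1)}\frac{F}{p}\,du=\int_{(\xi_1,\xi_2)\setminus N}F(\phi)\,d\xi .
\]
With $F=1$ we get $1/p\in L^1_{\rm loc}(0,1)$. With $F=g$ and \eqref{e:W} we find that $w$ is locally absolutely continuous and $\dot w=c-h-g/p$. It follows that
\begin{equation}\label{e:energy}
\frac{d}{du}\frac{w^2}2=(c-h)w-q\quad\text{in }(0,1).
\end{equation}
By Gronwall's lemma $w$ is bounded, and then $w^2$ has limits at $0$ and $1$. If $\phi$ reaches $0$ at a finite point, the limit at $0$ vanishes because $W$ is continuous. Otherwise a positive limit would keep $|\phi'|$ away from zero near $+\infty$, which is impossible. The point $1$ is treated likewise, so $p\in\cP$.

Conversely, let $p\in\cP$ and $S[p]=c$. The function $X(u)=\int_u^{1/2}ds/p$ is locally absolutely continuous, with $\dot X<0$ a.e. Hence its inverse $\phi$ is locally absolutely continuous and $\phi'=-p(\phi)$ a.e. If the range of $X$ is not $\R$, extend $\phi$ by the constants $1$ and $0$. Then $W=w(\phi)$ is continuous in $\R$ and equals $-D(\phi)\phi'$ a.e. The continuous function $W-c\phi+f(\phi)$ is a primitive of $g(\phi)$ on $\{0<\phi<1\}$, by the same change of variables. It is also one on the remaining half-lines, because $g(0)=g(1)=0$. This gives \eqref{e:ODE}.
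\end{proof}

Now assume (F), and let $I$ be a phase where $D$ has sign $\sigma$. An \emph{arc} on $I$ with speed $c$ is a function $y\in C^0(\bar I)$, $y\ge0$, that vanishes at both ends and satisfies
\begin{gather}
\frac d{du}\frac{y^2}2=\sigma(c-h)y-q\quad\text{in }I,\label{e:arc}\\
|D|/y\ \text{ is integrable on the compact subsets of }\bar I\cap(0,1).\label{e:time}
\end{gather}
At a zero of $y$ in $I$ the left-hand side of \eqref{e:arc} vanishes, and so does $g$. Near an end, in the notation \eqref{e:local}, an arc is thus a positive solution of
\begin{equation}\label{e:y}
y'=b(x)-\frac{r(x)}y
\end{equation}
with $y(0)=0$. The same form of the equation holds on either side of any other point.

\begin{lemma}\label{l:arcs}
Assume {\rm(C)} and {\rm(F)}. Up to shifts and plateaus, the profiles with speed $c$ correspond bijectively, through $y=|D|p$, to the choices of one arc with speed $c$ on each phase. Plateaus, of any length, are possible exactly at the levels in $(0,1)$ where $g=y=0$.
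\end{lemma}

\begin{proof}
If $S[p]=c$, then $w$ is continuous and $Dw\ge0$, so $w$ vanishes at all ends. By \eqref{e:energy}, $|w|$ is an arc on each phase. Conversely, given the arcs, let $w=\sigma y$ and $p=y/|D|$. Then $w$ is continuous, and outside a finite set it is $C^1$ with $\dot w=c-h-g/p\in L^1_{\rm loc}(0,1)$. So $p\in\cP$ and $S[p]=c$.

Between consecutive zeros of $q$, the equation $\phi'=-p(\phi)$ determines $\phi$ up to a shift. By \eqref{e:W}, a plateau can be present, inserted or removed exactly at the levels where $g=w=0$.
\end{proof}

\section{Analysis of the first-order problem}\label{s:first}

\subsection{Solutions issuing from a node}

In this subsection $b,r\in C^0[0,\ell]$, $r>0$ in $(0,\ell)$, and $\Lambda:=\limsup_{x\to0^+}r/x$. Solutions of \eqref{e:y} are positive in the interior of their domain. The material is essentially known, see \cite{BCM1} and \cite[Section 4]{BCM3}; we give short proofs of the versions we need. Note that a solution with $y(0)=0$ satisfies
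\begin{equation}\label{e:upper}
0<y(x)\le\int_0^xb,\qquad\text{and in particular }\ b(0)\ge0.
\end{equation}

\begin{lemma}\label{l:comp}
Let $x_0\in(0,\ell]$.
\begin{enumerate}[(a)]
\item Let $y_1,y_2$ be positive and $C^1$ in $(0,x_0)$, and continuous at $x_0$. If $y_1'+r/y_1\le y_2'+r/y_2$ and $y_2(x_0)\le y_1(x_0)$, then $y_2\le y_1$ in $(0,x_0)$.
\item For each $s\ge0$, equation \eqref{e:y} has a unique solution $y\in C^0[0,x_0]$ with $y(x_0)=s$. If $s$ is replaced by $\tilde s$ and $b$ by $b+k$, the solution changes by at most $|s-\tilde s|+|k|\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Where $y_2-y_1$ is positive it is increasing, which gives (a). For (b), let $s>0$ and solve towards the left. Since $(y^2/2)'=by-r$, the solution stays bounded, has a limit at $0$, and cannot reach zero at a point where $r>0$. Two solutions as in the statement satisfy $|y-\tilde y|'\ge-|k|$ a.e., which gives the estimate and the uniqueness. The case $s=0$ follows by a uniform limit. The limit solves $(y^2/2)'=by-r$, and so it has no zero in $(0,x_0)$.
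\end{proof}

A \emph{barrier} is a positive $C^1$ function $\bar y$ with $\bar y(0^+)=0$ and $\bar y'+r/\bar y\le b$. By Lemma \ref{l:comp}, a solution that lies below a barrier at one point stays below it on the left, and vanishes at $0$.

\begin{lemma}\label{l:fast}
Let $\sqrt\Lambda<\lambda<b(0)/2$. Then $\lambda x$ is a barrier near $0$, also if $b$ is decreased by a small constant. At most one solution satisfies $y(0)=0$ and $y\ge\lambda x$ near $0$.

If $\Lambda=0<b(0)$, every solution with $y(0)=0$ is either \emph{fast}, $y/x\to b(0)$, or \emph{slow}, $y/x\to0$. There is at most one fast solution, and slow solutions exist near $0$.
\end{lemma}

\begin{proof}
The first claim holds since $\lambda+r/(\lambda x)<2\lambda<b(0)$ near $0$. Let $y_2>y_1\ge\lambda x$ be solutions vanishing at $0$. Then $z=y_2-y_1$ satisfies $z'=rz/(y_1y_2)\le\theta z/x$ near $0$, with $\theta<1$. Hence $z\ge Cx^\theta$ for some $C>0$, contrary to \eqref{e:upper}.

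If $\Lambda=0$, then $\lambda x$ is a barrier near $0$ for every $\lambda\in(0,b(0))$. Together with \eqref{e:upper}, this shows that $y/x$ has a limit. If the limit is positive, then $r/y\to0$ and $y'\to b(0)$. Solutions below one of these barriers are slow.
\end{proof}

\begin{lemma}\label{l:threshold}
Let $b=k+a(x)$ with $k\in\R$, and let $y_{k,s}$ be the solution with $y(\ell)=s$. There is $k^*\in(-\infty,\infty]$ such that $\{s\ge0:y_{k,s}(0)=0\}$ is empty for $k<k^*$, and is a compact interval $[0,\beta(k)]$ for $k\ge k^*$. We have $\beta(k)>0$ for $k>k^*$, and
\begin{equation}\label{e:est}
M\le k^*\le M+2\sqrt L,\qquad M:=\sup_{0<x\le\ell}\Big(-\frac1x\int_0^xa\Big),\quad L:=\sup_{0<x\le\ell}\frac rx.
\end{equation}
If $2\sqrt\Lambda<k^*+a(0)<\infty$, then $\beta(k^*)=0$ and $\liminf_{x\to0}y_{k^*,0}/x>0$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:comp}, the set of pairs $(k,s)$ with $y_{k,s}(0)=0$ is closed, and is preserved when $k$ increases or $s$ decreases. By \eqref{e:upper} its sections are bounded and $k^*\ge M$. For $k>k^*$ the function $y_{k^*,0}+(k-k^*)x$ is a barrier, so $\beta(k)>0$. If $L<\infty$ and $k=M+2\sqrt L$, then $(k-\sqrt L)x+\int_0^xa\ge\sqrt L\,x$ is a barrier. This proves \eqref{e:est}.

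For the last claim, take $\lambda$ as in Lemma \ref{l:fast}. Suppose that $y_{k^*,0}(x_0)<\lambda x_0$ at a small $x_0$. The same inequality would hold for $y_{k,0}$ with $k$ slightly below $k^*$, and would give $y_{k,0}(0)=0$. This is impossible, so $y_{k^*,0}\ge\lambda x$ near $0$. By Lemma \ref{l:fast}, no larger solution vanishes at $0$.
\end{proof}

\subsection{Crossing a level in finite time}

From now on we assume (F). We shall use the following fact at a node, for positive $C^1$ functions $\eta,y$ and $\epsilon>0$:
\begin{equation}\label{e:star}
\eta=o(x),\quad\eta'+\frac r\eta\ge y'+\frac ry+\epsilon\ \text{ near }0\qquad\Longrightarrow\qquad\eta\le y\ \text{ near }0.
\end{equation}
Indeed, otherwise Lemma \ref{l:comp}(a) gives $\eta>y$ near $0$. Then $(\eta-y)'\ge\epsilon$, and $\eta\ge\epsilon x$, a contradiction.

\begin{lemma}\label{l:time}
Let $y$ solve \eqref{e:y} near an end $e\in(0,1)$, with $y(0)=0$, and let $\tau=|D|/y$.
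\begin{enumerate}[(a)]
\item If $1/g$ is integrable at $x=0$, in particular if $g(e)\ne0$, then so is $\tau$.
\item If the end is a saddle and $b(0)>0$, then $\tau$ is bounded.
\item If the end is free, then $\tau$ is integrable at $0$. If it is a rigid node, then $\tau$ is integrable at $0$ if and only if $y$ is fast.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $y'=b\mp|g|\tau$ on some interval $(0,\delta]$, with the upper sign at a node. Hence $|g|\tau$ is integrable, and so is $\sqrt\tau\le\frac12(|g|\tau+1/|g|)$. Therefore there are $x_n\to0$ with $\tau(x_n)\le x_n^{-2}$. Let $F=|D|\log(1+\tau)$. Since $D=O(x)$, we have $F(x_n)\to0$.

Differentiating $\tau y=|D|$ gives $|D|\tau'=\tau(|D|'-b\tau\pm|g|\tau^2)$, and then
\[
F'=|D|'\log(1+\tau)+\frac{\tau(|D|'-b\tau)}{1+\tau}\pm\frac{|g|\tau^3}{1+\tau}\quad\text{a.e.}
\]
The first two terms are bounded in modulus by $C\tau$. With $T_n=\int_{x_n}^\delta\tau$ we obtain
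\[
\int_{x_n}^\delta\frac{|g|\tau^3}{1+\tau}\le F(\delta)+F(x_n)+CT_n\le C_1(1+T_n).
\]
The Cauchy-Schwarz inequality on the set $\{\tau>1\}$ now yields
\[
T_n\le\delta+\Big(\int_0^\delta\frac{dx}{|g|}\Big)^{1/2}\big(2C_1(1+T_n)\big)^{1/2}.
\]
Thus $T_n$ is bounded.

(b) Here $y\ge\int_0^xb$ and $D=O(x)$.

(c) By (a) we may assume $g(e)=0$, and by \eqref{e:upper} we have $b(0)=|c-h(e)|$. If $b(0)<\kappa_e$, then \eqref{e:kappa} and \eqref{e:star} provide a test function $\eta\le y$ near $0$, so $\tau$ is integrable. Let $b(0)>\kappa_e$. If $y$ is fast, then $\tau$ is bounded. If $y$ is slow and $\tau$ is integrable, then $y$ is a test function and $\kappa_e\ge b(0)$, a contradiction.
\end{proof}

\begin{lemma}\label{l:KO}
Let $y$ solve \eqref{e:y} near $0$, with $r<0$ for small $x>0$ and $y(0)=0$. Let $R(x)=(2\int_0^x|r|)^{1/2}$. Then $|y-R|\le\int_0^x|b|$, and $1/y$ is integrable at $0$ if and only if $1/R$ is.
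\end{lemma}

\begin{proof}
From $(y-R)'=b+|r|(1/y-1/R)$ we get $|y-R|'\le|b|$ a.e. This proves the estimate, and so $|y-R|\le Cx$. Suppose that $1/y$ or $1/R$ is integrable. Then so is $1/(R+Cx)$. This function is decreasing, and hence $x/(R+Cx)\to0$. Thus $x=o(R)$ and $y/R\to1$.
\end{proof}

\subsection{Comparison of arcs}

\begin{lemma}\label{l:order}
Let $y$ be an arc with speed $c$ on a phase $I$. Let $\tilde y\ge0$ solve \eqref{e:arc} with speed $\tilde c$ on a subinterval containing $u_0$, and put
\[
E(u)=\exp\Big(-\int_{u_0}^u\frac{2\sigma(\tilde c-h)}{y+\tilde y}\Big).
\]
Then $E\,(\tilde y^2-y^2)$ is strictly increasing, constant, or strictly decreasing, according as $\sigma(\tilde c-c)$ is positive, zero, or negative. In particular:
\begin{enumerate}[(a)]
\item two arcs with the same speed coincide or are strictly ordered in $I$;
\item for $t>y(u_0)$, the solution with speed $c$ and value $t$ at $u_0$ exists and exceeds $y$ in all of $I$, and tends to $y$ locally uniformly as $t\downarrow y(u_0)$.
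\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{e:time}, $1/y\in L^1_{\rm loc}(I)$. So $\log E$ is bounded on compact subsets of $I$, uniformly in $\tilde y$. All claims follow from the identity
\[
\frac d{du}(\tilde y^2-y^2)=\frac{2\sigma(\tilde c-h)}{y+\tilde y}(\tilde y^2-y^2)+2\sigma(\tilde c-c)y,
\]
since $y>0$ outside a finite set.
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

\begin{proof}[Proof of Theorem \ref{t:interval}]
Necessity follows from Proposition \ref{p:red}. Conversely, let $S[p_0]\le c\le S[p_1]$, and let $w_i=Dp_i$ be the continuous representatives. We construct $p$, lying pointwise between $p_0$ and $p_1$, such that $S[p]=c$. Any such $p$ satisfies $1/p\le1/p_0+1/p_1\in L^1_{\rm loc}$.

For $\theta\in[0,1]$ put
\[
F(u,\theta)=c-h-(1-\theta)\dot w_0-\theta\dot w_1-\frac g{(1-\theta)p_0+\theta p_1},
\]
and extend $F$ by $F(u,0)$ for $\theta<0$ and by $F(u,1)$ for $\theta>1$. This is a Carath\'eodory function, dominated by a function in $L^1_{\rm loc}(0,1)$, and $F(u,0)\ge0\ge F(u,1)$ a.e.

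On a component of the open set $\Omega=\{w_0\ne w_1\}$ consider the equation
\[
(w_1-w_0)\,\dot\theta=F(u,\theta).
\]
The interval $[0,1]$ is forward invariant if $w_1>w_0$, and backward invariant if $w_1<w_0$. Solve the equation with initial value $0$ from a sequence of points that tends to the left endpoint in the first case, and to the right endpoint in the second. By the Arzel\`a-Ascoli and dominated convergence theorems, a subsequence converges to a solution $\theta$ on the whole component, with values in $[0,1]$. There we set $p=(1-\theta)p_0+\theta p_1$ and $w=(1-\theta)w_0+\theta w_1$. Then $w=Dp$ and $\dot w=c-h-g/p$ a.e.

On $Z=[0,1]\setminus\Omega$ we have $\dot w_0=\dot w_1$ a.e. Choose a measurable function $t:Z\to[0,1]$ with $(1-t)S[p_0]+tS[p_1]=c$, and set $1/p=(1-t)/p_0+t/p_1$ and $w=w_0$. Since $Dp_0=Dp_1$ a.e.\ on $Z$, we have $Dp=w$ there. Moreover, the function
\[
\psi:=c-h-g/p-\dot w_0\in L^1_{\rm loc}(0,1)
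\]
vanishes a.e.\ on $Z$.

The function $w-w_0$ is continuous in $[0,1]$, because $|w-w_0|\le|w_1-w_0|$. It vanishes on $Z$ and is a primitive of $\psi$ on each component of $\Omega$. Summing over the components, we see that it is a primitive of $\psi$ in $(0,1)$. Thus $p\in\cP$ and $S[p]=c$, so $c\in\J$. The interval property and the two inclusions follow at once.

Finally, let $c\in\J\setminus[\min h,\max h]$. On each component of $\{w\ne0\}$ the term $(c-h)w$ has constant sign. Integrating \eqref{e:energy} from the suitable endpoint gives $w^2\le2\|q\|_{L^1}$. On an interval where $g\le0$ we have $\dot w\ge c-\max h$, which bounds $c$ from above. An interval where $g\ge0$ bounds $c$ from below in the same way.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:index}]
(i) For any $k>0$, a slow solution of $y'=k-r/y$ is a test function by Lemma \ref{l:time}(a). So $\kappa_e\ge k$.

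(ii) Let $\eta$ be a test function with $\eta'+r/\eta\ge k>0$ near $0$. Then $v(x)=\int_0^xr/\eta$ is finite, and $v\ge kx-\eta\ge kx/2$ for small $x$. Therefore
\[
\int_0\frac{|D|}\eta\,dx=\int_0\frac{v'}{|g|}\,dx\ge\int_0\frac{dv}{g^*(2v/k)}=\infty,
\]
a contradiction.

(iii) Let $k>2\sqrt{\limsup r'}$. The function $y=2r/k$ satisfies $y'+r/y<k$ near $0$. If $\kappa_e>k$, then \eqref{e:star} gives a test function $\eta\le y$. But then $|D|/\eta\ge k/(2|g|)$ is not integrable.

The last assertions follow, since $g^*=|g|$ for monotone $g$, and $r'(0)=0$ if $r$ is $C^1$ up to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:structure}]
(a) Let $y,\tilde y$ be arcs on a phase, with speeds $c,\tilde c$ and coefficients $b,\tilde b$ at an end that is rigid for both speeds. We claim that, near this end, $\tilde y=y$ if $\tilde b=b$, and $\tilde y>y$ if $\tilde b>b$.

At a node both arcs are fast by Lemma \ref{l:time}(c), and Lemma \ref{l:fast} proves the claim. At a saddle we have
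\[
(\tilde y-y)'=\tilde b-b+|r|\,(1/\tilde y-1/y).
\]
If $\tilde b=b$, then $|\tilde y-y|$ is non-increasing and vanishes at $0$. If $\tilde b>b$, then $\tilde y-y$ has positive derivative wherever it is not positive, and $\tilde y(0)=y(0)$ forces $\tilde y>y$. The claim is proved.

By the claim and Lemma \ref{l:order}(a), a phase with a rigid end carries at most one arc with speed $c$. This gives the uniqueness of the profile.

Now let a phase have two ends rigid at $c$, and suppose $\J\ne\{c\}$. By Theorem \ref{t:interval} there is $\tilde c\in\J\setminus\{c\}$ so close to $c$ that both ends are rigid at $\tilde c$. Exchanging the two speeds if needed, assume $\sigma\tilde c>\sigma c$. By \eqref{e:local} and the claim, $\tilde y>y$ near the left end and $\tilde y<y$ near the right end. This contradicts Lemma \ref{l:order}.

(b) By Lemma \ref{l:arcs} and part (a), it suffices to consider a phase $I$ with two free ends. Its arcs are determined by their values at a given level. These values are bounded, by \eqref{e:arc} and Gronwall's lemma. They form an interval: by Lemma \ref{l:order}, a solution starting between two arcs stays between them, and hence is an arc. It remains to show that, given an arc $y$, there is another one.

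Suppose first that $y>0$ in $I$. Take a compact subinterval outside which $q$ does not vanish in $I$. A solution starting slightly below $y$ is positive on this subinterval. By Lemma \ref{l:comp} it continues up to both nodes, and remains positive and below $y$. It satisfies \eqref{e:time} by Lemma \ref{l:time}(c), so it is an arc.

Suppose instead that $y(u_0)=0$ for some $u_0\in I$. Take $c^\pm\in\J$ with $\sigma c^-<\sigma c<\sigma c^+$, and corresponding arcs $y^\pm$. Fix $u^-<u_0<u^+$ in $I$. Lemma \ref{l:order} gives $y(u^\pm)<y^\pm(u^\pm)$. By Lemma \ref{l:order}(b), the solution $\tilde y>y$ with speed $c$ and a small positive value at $u_0$ satisfies the same inequalities. By Lemma \ref{l:order} again, $\tilde y<y^-$ to the left of $u^-$, and $\tilde y<y^+$ to the right of $u^+$. So $\tilde y$ vanishes at both ends. It inherits \eqref{e:time} from $y$, and hence is an arc.

(c) If a phase has no node of positive index, both its ends are rigid at all but at most two speeds. By part (a), the interval $\J$ cannot then be nondegenerate.

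Conversely, select in each phase a node of positive index. We choose a number $k_e>0$ for each point $e$ that carries an end, and a small $\delta>0$, such that
\[
0<|r|\le k_e^2x/8\quad\text{in }(0,\delta]
\]
at all ends located at $e$, and $k_e$ is smaller than the index of every selected node located at $e$. If $e\in(0,1)$ and $g(e)=0$, then $r=o(x)$ and a small $k_e$ will do. Otherwise $r=O(x)$, the indices are infinite, and a large $k_e$ will do.

Let $|k-k_e|\le k_e/4$. The map
\[
v\longmapsto k-\frac1x\int_0^x\frac{r(t)}{t\,v(t)}\,dt
\]
is a contraction, with constant $1/2$, on the continuous functions $(0,\delta]\to[k_e/2,3k_e/2]$. Its fixed point gives a solution $Y_k=xv$ of $y'=k-r/y$ that depends continuously on $k$. If $e\in(0,1)$, then $D/Y_k$ is bounded. At a node, $k_ex/2$ is a barrier for the same equation.

On each phase define a positive $C^1$ function $y$ as follows. Within distance $\delta$ of the selected node $e$, it solves $y'=k_e-r/y$ with $y(\delta)=k_e\delta/4$. Within distance $\delta$ of the other end $\hat e$, it equals $Y_{k_{\hat e}}$. In between it is arbitrary. Put $w=\sigma y$ and $h=-\dot w-q/w$. Near an end $e$ we have $h=-\omega\sigma k_e$, and $\omega\sigma$ takes the same value on both sides of a zero of $D$. Hence $h$ extends continuously to $[0,1]$; let $f$ be a primitive of $h$.

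For small $|c|$, consider on each phase the solution with speed $c$ that starts from $\hat e$ as $Y_{k_{\hat e}+\omega\sigma c}$. By continuous dependence it stays close to $y$ until it is at distance $\delta$ from $e$, where it lies below the barrier. So it vanishes at $e$. This end is free at $c$, and by Lemma \ref{l:time}(c) the solution is an arc. Thus $\J$ contains a neighborhood of $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bistable}]
With $x=|u-e_i|$ and $y=|w|$, problem \eqref{e:Pi} is that of Lemma \ref{l:threshold}. We have $k=-c$ and $a=h$ for $i=1,2$, and $k=c$ and $a=-h$ for $i=3$. This defines $c_i$ and $\beta_i$. Arcs do not vanish inside the intervals $I_i$, so $\J\subseteq\K$. Fix $c\in\K$. The only possible arc on $I_1$ is the solution $y_{k,0}$.

(a) By Lemma \ref{l:threshold}, the nonnegative solutions of \eqref{e:arc} on $(\alpha,1)$ that vanish at both ends are parametrized by $s=y(\gamma)\in[0,\min\{\beta_2(c),\beta_3(c)\}]$. The corresponding slope is $\lambda=s/D(\gamma)$. Since $g(\alpha)\neq0$, Lemma \ref{l:time}(a) gives \eqref{e:time} on both sides of $\alpha$. Hence every $s>0$ yields a profile.

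For $s=0$ we apply Lemma \ref{l:KO} on each side of $\gamma$. There $r=-|q|$ and $R^2\asymp G$, because $D(\gamma)\ne0$. So \eqref{e:time} holds if and only if \eqref{e:KO} does. The statements on plateaus follow from Lemma \ref{l:arcs}. The two inequalities in (ii) imply $\beta_2(c_2)=0$ and $\beta_3(c_3)=0$, respectively, by Lemma \ref{l:threshold}.

(b) Now there is exactly one candidate $y$ on each phase, and $c\in\J$ if and only if $\tau=|D|/y$ is integrable on both sides of $\gamma$. The left side is a node with $\Lambda=0$, the right side is a saddle, and $b=h-c$ on both. By \eqref{e:upper}, $c_1\le h(\gamma)$. If $c<h(\gamma)$, then $\tau$ is bounded on the right by Lemma \ref{l:time}(b).

If $c<c_1$, then by Lemma \ref{l:threshold} there is a solution on $I_1$ that is larger than $y$ and vanishes at $\gamma$. By Lemma \ref{l:fast}, $y$ must be slow, and Lemma \ref{l:time}(c) proves (i). If $c=c_1<h(\gamma)$, then $\liminf y/x>0$ by Lemma \ref{l:threshold}. So $\tau$ is bounded, which proves (ii).

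Let $c=c_1=h(\gamma)$. The first claim in (iii) is Lemma \ref{l:time}(a). For the others, put $v(x)=\int_0^x|g|\tau$. Then $v=\int_0^xb-y$ on the left and $v=y-\int_0^xb$ on the right. By Tonelli's theorem, for $n>0$,
\begin{equation}\label{e:ton}
\int_0v'x^{-n}\,dx<\infty\iff\int_0v\,x^{-n-1}\,dx<\infty .
\end{equation}
Suppose $b=O(x^\nu)$ and $|g|\asymp x^n$. On the left $v=O(x^{1+\nu})$. On the right Lemma \ref{l:KO} gives $v\le R+2\int_0^x|b|=O(x^{1+n/2}+x^{1+\nu})$. Both exponents exceed $n$, so $\tau\asymp v'x^{-n}$ is integrable by \eqref{e:ton}.

Suppose finally that $\dot h(\gamma)\ne0$. By \eqref{e:upper} on the left, $\dot h(\gamma)<0$. Hence on the right $v\ge-\int_0^xb\ge Cx^2$ for some $C>0$. If $g=O(x^2)$ there, then $\tau=v'/g$ is not integrable, by \eqref{e:ton} with $n=2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:sharp}]
Let $L$ be a bound for $|q|/|u-e_i|$ in all the intervals $I_i$; it does not depend on $f$. Let $m_i$ be the mean value of $h$ on $I_i$. For concave $f$, estimate \eqref{e:est} reads
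\begin{equation}\label{e:concave}
h(\alpha)-2\sqrt L\le c_1\le h(\alpha),\qquad m_2-2\sqrt L\le c_2\le m_2,\qquad m_3\le c_3\le m_3+2\sqrt L,
\end{equation}
where the middle estimate is omitted if $\alpha=\gamma$.

(a) If \eqref{e:KO} holds, then $\J=\K$ is closed. For $f=Hf_0$ we have $h(1)<m_3<m_2<h(\alpha)$, and the gaps are proportional to $H$. Once they exceed $4\sqrt L$, we get $c_3<c_2<c_1$, and both inequalities in Theorem \ref{t:bistable}(a.ii) hold. If \eqref{e:KO} fails, then $\J=(c_3,c_2)$.

(b) By Theorem \ref{t:bistable}(b), the length of $\J$ is the positive part of $c_1-\max\{c_3,h(\gamma)-\kappa\}$, which is at most $\kappa$. For $f=Hf_0$ we have $h(\gamma)-c_3\to\infty$ by \eqref{e:concave}. It remains to show that $h(\gamma)-c_1\to0$. For $c=h(\gamma)-2\epsilon$ we have, on $I_1$,
\[
b(x)=2\epsilon+H\big(\dot f_0(\gamma-x)-\dot f_0(\gamma)\big).
\]
The inequality $\epsilon+r/(\epsilon x)\le b$ holds near $0$ for every $H>0$, because $r=o(x)$. It holds on the rest of $I_1$ if $H$ is large. Then $\epsilon x$ is a barrier, and $c_1\ge h(\gamma)-2\epsilon$.
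\end{proof}

\section{Examples}\label{s:ex}

\begin{example}[An open interval for polynomial coefficients]
Let
\[
D(u)=\tfrac13-u,\qquad g(u)=u(1-u)\left(u-\tfrac23\right),\qquad f(u)=Hu(1-u),\qquad H>3.
\]
In \eqref{e:concave} we can take $L=1/4$, and $h(\alpha)=H/3$, $m_2=0$, $m_3=-2H/3$, $h(1)=-H$. Hence
\[
h(1)+1<c_3<-1\le c_2\le0<h(\alpha)-1\le c_1 .
\]
Condition \eqref{e:KO} fails, so $\J=(c_3,c_2)$. There is neither a slowest nor a fastest wavefront.
\end{example}

\begin{example}[The critical growth of $g$]
Assume (B) and $|g|\asymp x\log^\theta(1/x)$ near $\gamma$, where $x=|u-\gamma|$ and $\theta>0$. Then $g$ is not Lipschitz continuous at $\gamma$ and does not satisfy \eqref{e:old}. If $\alpha<\gamma$ and $\J\neq\emptyset$, profiles with plateaus exist exactly for $\theta>2$. If $\alpha=\gamma$, then $\J=\K$ for $\theta>1$, while $\J\subseteq\{c_1\}$ for $\theta\le1$.
\end{example}

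\begin{example}[A half-open interval for $\alpha=\gamma$]
Let $D(u)=(\gamma-u)^3$ and $f(u)=Hu(1-u)$. Let $g(u)=-u\sqrt{\gamma-u}$ for $u\le\gamma$, and $g(u)=(1-u)(u-\gamma)^2$ for $u\ge\gamma$. Then $\kappa=\infty$. For $c=h(\gamma)$ we have $b=2Hx$ and $r\le x^3$ on $I_1$, so $x^2$ is a barrier if $H\ge3/2$. Thus $c_1=h(\gamma)$, and $c_3<c_1$ for large $H$. Theorem \ref{t:bistable}(b) gives $\J=[c_3,h(\gamma))$.
\end{example}

\begin{example}[Every finite index occurs]
Let $\alpha=\gamma$ and $D(u)=\gamma-u$. For small $x=\gamma-u>0$ let
\[
|g|=\sqrt x\,(\sin^2s+x),\qquad s=x^{-1/2}.
\]
We have $\int_0dx/|g|=2\int^\infty ds/(1+s^2\sin^2s)=\infty$, since the interval $|s-n\pi|\le1/n$ contributes at least a constant times $1/n$. Moreover $r'=-\frac12\sin2s+o(1)$, so $\kappa\le\sqrt2$ by Proposition \ref{p:index}(iii). On the other hand, $\eta=x^{3/2}\sqrt{2-\sin2s}$ is a test function, and
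\[
\eta'+\frac r\eta=\frac{\frac12\cos2s+\sin^2s}{\sqrt{2-\sin2s}}+o(1)\ge\frac1{2\sqrt3}+o(1).
\]
Hence $0<\kappa<\infty$. Replacing $g$ by $\mu^2g$, with $\mu>0$, multiplies $\kappa$ by $\mu$, so every value in $(0,\infty)$ is attained.

Extend $g$ so that (B) holds and $g=O(1-u)$, and take $f=Hf_0$ with $H$ large, as in Corollary \ref{c:sharp}. Then $\inf\J=h(\gamma)-\kappa$ lies strictly between $c_3$ and $c_1$. Thus the index cannot be replaced, in general, by the Osgood alternative.
\end{example}

\end{document}
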